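\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{No Efficient Kraft Criterion Exists for \(q\)-Ary Fix-Free Codes, Even With a Bounded Number of Distinct Codeword Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, with no complexity assumption, that the length distributions of fix-free codes have no characterization that can be checked in polynomial time. There is an absolute constant \(s\) such that, for every \(q\geq2\), deciding whether a \(q\)-ary fix-free code exists with at most \(s\) prescribed lengths and multiplicities given in binary is \(\NEXP\)-complete. The problem therefore lies in neither \(\NP\) nor \(\coNP\). The proof turns multiplicities into walk counts of a digraph, and shows that boundedly many walk counts can force a digraph to contain an exponentially long computation. We also prove that Kraft's inequality is almost sufficient when no single length carries much weight. If every length contributes at most \(\delta\) to the Kraft sum, then a sum of at most \(1-28\sqrt\delta\,\lceil\log_2(1/\delta)\rceil\) guarantees a fix-free code. The order of this loss is optimal up to the logarithm.
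\end{abstract}

\begin{quote}\small\noindent\textbf{Keywords:}
Bifix codes, computational complexity, fix-free codes, Kraft inequality, length distributions, walk counts.
\end{quote}

\section{Introduction}

A code is fix-free, or bifix, if no codeword begins or ends with a shorter codeword. Messages written in such a code can be decoded from either end~\cite{GilbertMoore,Takishima,BPR}.

A length distribution prescribes \(\mu_i\) words of length \(\lambda_i\), where \(\lambda_1<\lambda_2<\cdots\) is a finite list. For prefix codes over \(q\) letters, existence is decided by one inequality: the Kraft sum
\[
 K=\sum_i\mu_iq^{-\lambda_i}
\]
must not exceed \(1\)~\cite{Kraft}. We call a distribution \emph{realizable} if some fix-free code has it. The basic question is what should replace Kraft's theorem for realizability~\cite{Schnettler}. Ahlswede, Balkenhol, and Khachatrian showed that \(K\leq1/2\) is sufficient and that no constant above \(3/4\) is, and they conjectured that \(K\leq3/4\) is sufficient~\cite{ABK}.

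Harada and Kobayashi proved the conjecture for two lengths~\cite{HaradaKobayashi}, and Yekhanin proved the binary bound \(5/8\)~\cite{Yekhanin}. Three lengths were settled by Congero and Zeger for \(q=2\)~\cite{CongeroZeger} and by Gao and Shan for every \(q\)~\cite{GaoShan}. Individual distributions have been handled by search, as in the algorithm of Fraenkel and Klein~\cite{FraenkelKlein} and the satisfiability encoding of Abedini, Khatri, and Savari~\cite{AKS}. These results leave room for an exact criterion that uses the separate multiplicities, at least when the number of lengths is fixed.

We show that no such criterion can be evaluated efficiently. In~\cite{GaoShan}, overlaps among the shorter words are controlled in order to leave room for the longer ones. We use this dependence in the opposite direction: the demand for longer words forces the shortest layer, viewed as a digraph, to have prescribed numbers of walks. The underlying link between digraphs and maximal bifix codes of degree three is classical~\cite[Ch.~6]{BPR}. Theorem~\ref{thm:code-to-graph} gives a version that tolerates both errors and directed cycles.

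The resulting graph problem is a case of reconstruction from homomorphism counts. B\"oker et al.\ proved such reconstruction \(\NP\)-hard for a certain finite set of patterns~\cite{Boeker}, and Gervens et al.\ proved it \(\NEXP\)-hard when the patterns are part of the input~\cite{Gervens}. A code lets us count only unlabeled directed paths of bounded length. We therefore force a rigid background digraph, and place the computation in a sparse set of deviations from it.

\begin{theorem}[Main result]
\label{thm:main}
There is an absolute constant \(s\) such that, for every integer \(q\geq2\), the following problem is \(\NEXP\)-complete under polynomial-time many-one reductions: given at most \(s\) lengths \(\lambda_i\), in unary or in binary, and multiplicities \(\mu_i\) in binary, decide whether a \(q\)-ary fix-free code has exactly \(\mu_i\) words of length \(\lambda_i\) for every \(i\). In particular, the problem belongs to neither \(\NP\) nor \(\coNP\).
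\end{theorem}

The last assertion is unconditional. It excludes every characterization by finitely many polynomial inequalities, congruences, and roundings in the numbers \(\mu_i\) and \(q^{\lambda_i}\). It does so even if the conditions may involve auxiliary integers of polynomial bit length whose existence is asserted.

Our second theorem concerns the opposite extreme, where the Kraft sum is spread over many lengths. There Kraft's inequality remains approximately sufficient, well beyond the constant \(3/4\).

\begin{theorem}[Thin layers]
\label{thm:thin}
Let \(q\geq2\) and \(0<\delta<1\). A distribution with \(\mu_iq^{-\lambda_i}\leq\delta\) for every \(i\) is realizable whenever
\[
 K\leq1-28\sqrt\delta\,\lceil\log_2(1/\delta)\rceil .
\]
Some distribution with \(\mu_iq^{-\lambda_i}\leq\delta\) for every \(i\) and \(K\leq1-\sqrt\delta+2\delta\) is not realizable.
\end{theorem}

Neither theorem decides the \(3/4\) conjecture itself.

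Section~II relates codes to walk counts. Sections III--V encode a computation in walk counts, first with marked vertex sets, then with heights, and finally with no additional structure. Section~VI proves Theorem~\ref{thm:main}. Section~VII, which can be read independently, proves Theorem~\ref{thm:thin}. The appendix recalls the tableau problem from which we reduce.

\section{Multiplicities and Walk Counts}

The words of length two in a code form a digraph. We show that, for suitable distributions, the other multiplicities are close to the second differences of its walk counts.

Let \(\Y\) be an alphabet of \(Q\) letters. A digraph on \(\Y\) is a set \(G\subseteq\Y^2\). Throughout, digraphs are finite and may have loops and opposite edges, but no parallel edges. Let \(p_n(G)\) be the number of walks with \(n\) vertices, and put
\[
 \pi_0(G)=2,\qquad \pi_n(G)=p_n(G)Q^{-n}\quad(n\geq1).
\]
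Thus \(\pi_1(G)=1\). For any sequence, write \(\Delta^2f_n=f_n-2f_{n-1}+f_{n-2}\).

\begin{proposition}[From a digraph to a code]
\label{prop:graph-to-code}
For every digraph \(G\) on \(\Y\), some fix-free code over \(\Y\), possibly infinite, has exactly \(Q^n\Delta^2\pi_n(G)\) words of length \(n\) for every \(n\geq2\).
\end{proposition}

\begin{proof}
Take the words of \(G\), together with all words \(y_1\cdots y_n\), \(n\geq3\), such that \(y_2\cdots y_{n-1}\) is a walk and neither \(y_1y_2\) nor \(y_{n-1}y_n\) is an edge. A word of the second kind does not begin or end with an edge. Its proper prefixes of length at least three end with an edge, and its proper suffixes of length at least three begin with one, so they are not codewords. The count is \(p_2\) for \(n=2\). For \(n\geq3\), inclusion--exclusion gives \(Q^2p_{n-2}-2Qp_{n-1}+p_n\).
\end{proof}

\begin{theorem}[From a code to a digraph]
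\label{thm:code-to-graph}
Let \(\F\) be a fix-free code over \(\Y\) whose words have length at least two. Put \(\kappa_n=|\F\cap\Y^n|Q^{-n}\) and \(G=\F\cap\Y^2\), and define
\[
 \tau_0=2,\qquad\tau_1=1,\qquad\Delta^2\tau_n=\kappa_n\quad(n\geq2).
\]
If \(\kappa_2\leq1/2\), then
\begin{equation}
 0\leq\pi_n(G)-\tau_n\leq\tau_J-2\tau_{J+2},\qquad 1\leq n\leq J.
 \label{eq:code-to-graph}
\end{equation}
\end{theorem}

\begin{proof}
For a nonempty word \(w\), let \(\ell(w)\) be \(|w|\) minus the number of occurrences of codewords in \(w\). This is one less than the number of parses of \(w\) in the sense of~\cite[Ch.~6]{BPR}. Adding a letter at either end creates at most one occurrence, because \(\F\) is fix-free. Hence \(\ell\) does not decrease under extension, and \(\ell\geq1\).

If \(w\) is a walk in \(G\), it contains at least \(|w|-1\) occurrences, so \(\ell(w)=1\). Otherwise it has a two-letter factor outside \(G\), so \(\ell(w)\geq2\). For uniform \(w\in\Y^n\), it follows that
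\[
 \tau_n=2-n+\sum_{j=2}^n(n-j+1)\kappa_j
 =\E\bigl(2-\ell(w)\bigr)=\pi_n(G)-\xi_n,
\]
where \(\xi_n=\E\max\{0,\ell(w)-2\}\). The sequence \(\xi_n\) is nonnegative and nondecreasing.

A walk with \(J+2\) vertices splits into an edge and a walk with \(J\) vertices, so \(\pi_{J+2}\leq\kappa_2\pi_J\leq\pi_J/2\). Therefore
\[
 \xi_J\leq\xi_{J+2}=\pi_{J+2}-\tau_{J+2}
 \leq\tfrac12(\tau_J+\xi_J)-\tau_{J+2}.
\]
This gives \(\xi_n\leq\xi_J\leq\tau_J-2\tau_{J+2}\).
\end{proof}

\section{Walks Between Marked Sets}

We first encode a computation using counts of walks whose ends lie in marked sets. Such counts can force a linear order, and then a shift by any prescribed distance.

The starting point is a standard tiling form of nondeterministic computation; see~\cite{vanEmdeBoas} and the appendix.

\begin{lemma}[Tableau problem]
\label{lem:tableau}
There are a set \(A\) of integers that is \(\NEXP\)-hard in binary notation, a finite set \(\Sigma\), relations \(\mathcal H,\mathcal V\subseteq\Sigma^2\), symbols \(\sigma_1,\ldots,\sigma_4\in\Sigma\), and an integer polynomial \(L=L(x)>x+2\) with the following property. An integer \(x\geq2\) belongs to \(A\) if and only if some sequence \(c(1),\ldots,c(L^2)\) over \(\Sigma\) begins with
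\begin{equation}
 \sigma_1\,\sigma_2\,\sigma_3^{\,x}\,\sigma_4^{\,L-x-2}
 \label{eq:first-row}
\end{equation}
and satisfies \((c(u),c(u+1))\in\mathcal H\) and \((c(u),c(u+L))\in\mathcal V\) whenever both entries exist.
\end{lemma}

Fix these data, and let \(x\geq2\) be the input. We write \(O^*(f)\) for a quantity of absolute value at most \(x^{c}f\), where \(c\) is an absolute constant. An integer is \emph{explicit} if it is \(O^*(1)\) and can be computed in time polynomial in \(\log x\).

For vertex sets \(P,P'\) of a digraph, let \(W_j(P,P')\) count the walks with \(j\) edges that start in \(P\) and end in \(P'\). In particular, \(W_0(P,P')=|P\cap P'|\).

\begin{definition}
\label{def:system}
A \emph{marked system} is a list of equations prescribing some of the numbers \(W_j(P_a,P_b)\), \(0\leq j\leq3\). The unknowns are a digraph and vertex sets \(P_0,\ldots,P_r\). We also allow \(b=*\), where \(P_*\) is the whole vertex set. For each \(a\in\{0,\ldots,r\}\), the list must give one common positive value to
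\begin{equation}
 W_0(P_a,P_a),\qquad W_0(P_a,P_0),\qquad W_0(P_0,P_a).
 \label{eq:size-equations}
\end{equation}
Thus \(|P_a|\) is prescribed, and \(P_a\subseteq P_0\).
\end{definition}

The next lemma analyzes equality in the rotation argument that bounds comma-free codes of length three~\cite{GGW}.

\begin{lemma}[Forcing an order]
\label{lem:order}
A digraph with \(m\) vertices, \(\binom m2\) edges, and at most \(\binom m3\) two-edge walks is a transitive tournament.
\end{lemma}

\begin{proof}
The number of triples \((u,v,w)\) for which \(uv\) is an edge and \(vw\) is not is at least
\[
 m\binom m2-\binom m3=\frac{m^3-m}3 .
\]
No constant triple is counted. The other triples form \((m^3-m)/3\) rotation classes, each containing at most one counted triple. Every class therefore contains one. Hence, for each nonconstant triple, the pairs \(uv,vw,wu\) include both an edge and a nonedge.

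If distinct vertices \(u,v\) are joined in neither direction, the triples \((u,u,v)\) and \((v,v,u)\) show that both have loops. Suppose that \(u\) is also not joined to a third vertex \(w\). The triples \((u,v,w)\) and \((u,w,v)\) then force the edges \(vw\) and \(wv\), and \((v,v,w)\) has no nonedge. Thus the unjoined pairs are disjoint. If there are \(\nu\) of them, the digraph has at least \(\binom m2-\nu+2\nu\) edges. Hence \(\nu=0\), and the digraph is a tournament. It has no directed triangle, so it is transitive.
\end{proof}

\begin{proposition}[Encoding by marks]
\label{prop:marks}
There is a marked system with fixed left-hand sides and explicit right-hand sides that has a solution if and only if \(x\in A\). For \(x\in A\), it has a solution on a digraph \(D_x\) whose numbers of vertices and edges are explicit.
\end{proposition}

\begin{proof}
\emph{The digraph.}
Put \(m=L^2\). Take five disjoint copies \(S_1,\ldots,S_5\) of \(\{1,\ldots,m\}\), each with the edges \(u\to v\) for \(u<v\). For \(i\in\{1,2\}\) and \(i'\in\{3,4,5\}\), define a shift and a relation on \(\Sigma\) by
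\[
 (d_{ii'},\mathcal R_{ii'})=
 \begin{cases}
 (1,\mathcal H),&(i,i')=(2,4),\\
 (L,\mathcal V),&(i,i')=(2,5),\\
 (0,\text{equality}),&\text{otherwise}.
 \end{cases}
\]
Join \(u\in S_i\) to \(u+d_{ii'}\in S_{i'}\) for \(1\leq u\leq m-d_{ii'}\). Enlarge each \(S_i\) to a set \(U_i\) of size \(|\Sigma|m\) by adding isolated vertices. This defines \(D_x\).

\emph{The equations.}
The marked sets are \(P_0\), of size \(5|\Sigma|m\); the sets \(S_i\) and \(U_i\); sets \(T_{i\sigma}\) of size \(m\), for \(1\leq i\leq5\) and \(\sigma\in\Sigma\); and four sets \(I\), of sizes \(1,2,x+2,L\). In addition to \eqref{eq:size-equations}, impose the following.
\begin{enumerate}
\item For all \(i,i'\) and \(j\leq3\), the numbers \(W_j(S_i,S_{i'})\) and \(W_1(S_i,P_*)\) have their values in \(D_x\).
\item \(W_0(S_i,U_i)=W_0(T_{i\sigma},U_i)=m\), and \(W_0(T_{i\sigma},T_{i\sigma'})=0\) for \(\sigma\neq\sigma'\).
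\item \(W_1(T_{i\sigma},T_{i'\sigma'})=0\) whenever \(i\leq2<i'\) and \((\sigma,\sigma')\notin\mathcal R_{ii'}\).
\item For each of the four sets \(I\), we have \(W_0(I,S_1)=|I|\) and \(W_1(S_1,I)=\binom{|I|}2\), and \(W_0(I,T_{1\sigma})\) is the number of occurrences of \(\sigma\) among the first \(|I|\) symbols of \eqref{eq:first-row}.
\end{enumerate}
The values are explicit. Indeed, in \(D_x\) we have \(W_j(S_i,S_i)=\binom m{j+1}\), and for \(i\leq2<i'\) and \(j\geq1\),
\[
 W_j(S_i,S_{i'})=(m-d_{ii'})\binom{m-1-d_{ii'}}{j-1}.
\]

Suppose \(x\in A\), and take a sequence \(c\) from Lemma~\ref{lem:tableau}. Put \(u\in S_i\) into \(T_{i,c(u)}\), and use the isolated vertices of \(U_i\) to bring each \(T_{i\sigma}\) to size \(m\). With the sets \(I\) chosen as initial segments of \(S_1\), all equations hold in \(D_x\).

\emph{Every solution gives a tableau.}
By the first group of equations, the sets \(S_i\) are disjoint. Moreover, an edge starting in \(S_i\) ends in \(S_i\), or else \(i\leq2\) and it ends in \(S_3\cup S_4\cup S_5\). Lemma~\ref{lem:order} makes each \(S_i\) a transitive tournament. Number its vertices \(1,\ldots,m\) in order.

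Let \(i\leq2<i'\), and let \(Z\) be the set of edges from \(S_i\) to \(S_{i'}\). A walk from \(S_i\) to \(S_{i'}\) uses exactly one edge \((u,v)\in Z\). Its other vertices form an arbitrary subset of the \(u-1\) predecessors of \(u\) in \(S_i\) and the \(m-v\) successors of \(v\) in \(S_{i'}\). Hence
\[
 W_j(S_i,S_{i'})=\sum_{(u,v)\in Z}\binom{m-1-(v-u)}{j-1}.
\]
The cases \(j=1,2,3\) determine \(|Z|\) and the mean and variance of \(v-u\) on \(Z\). These are \(m-d_{ii'}\), \(d_{ii'}\), and \(0\). Thus \(Z\) consists of all pairs \((u,u+d_{ii'})\).

By the second group, the sets \(T_{i\sigma}\) partition \(U_i\), which contains \(S_i\). They define a coloring \(c_i\) of \(S_i\). The third group gives \(c_1=c_2=\cdots=c_5\) and the two adjacency conditions of Lemma~\ref{lem:tableau}. In the fourth group, \(\sum_{v\in I}(v-1)=\binom{|I|}2\) makes each \(I\) an initial segment. The color counts in these four segments force \eqref{eq:first-row}. Hence \(x\in A\).
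\end{proof}

\section{Replacing Marks by Heights}

The next section will recover only one signed total for each length and height difference of a walk. Such totals reveal neither where a walk lies nor the order of its steps. Moreover, the reduction must specify all of them without knowing the tableau. This section deals with both difficulties.

A \emph{graded digraph} has an integer height \(h(v)\) at each vertex. An edge \(uv\) has \emph{rise} \(h(v)-h(u)\). Its \emph{sign} is \(-1\) if the rise is positive and \(+1\) otherwise. Along a walk, rises add and signs multiply. Let \(N_j(\alpha,\beta)\) be the sum of the signs of the \(j\)-edge walks from height \(\alpha\) to height \(\beta\). For any such array, put
\[
 N_j[\rho]=\sum_{\beta-\alpha=\rho}N_j(\alpha,\beta).
\]

\begin{proposition}[Encoding by heights]
\label{prop:heights}
There are an absolute constant \(k\geq2\) and explicit integers \(N_j^*(\alpha,\beta)\), for \(1\leq j\leq9\) and \(1\leq\alpha,\beta\leq k\), that vanish unless \(20\) divides \(\alpha\) and \(\beta\), and have the following properties.
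\begin{enumerate}
\item If \(x\in A\), some graded digraph with \(O^*(1)\) vertices and heights in \([1,k]\) satisfies \(N_j(\alpha,\beta)=N_j^*(\alpha,\beta)\) for all these indices.
\item If some graded digraph satisfies \(N_j[\rho]=N_j^*[\rho]\) for all \(\rho\) and \(1\leq j\leq9\), then \(x\in A\).
\end{enumerate}
\end{proposition}

\subsection{The template}

We build a fixed digraph, the \emph{template}, from the system of Proposition~\ref{prop:marks}. Its vertices and edges are called \emph{nodes} and \emph{arrows}.

The \emph{main part} has a node \(o\) with a loop. For each mark \(a\in\{0,\ldots,r\}\), it has an \emph{in-arm}, a path of three arrows ending at \(o\), and an \emph{out-arm}, a path of three arrows starting at \(o\). The arms share only \(o\). The other end of an arm is its \emph{tip}. A walk in the main part is determined by its ends and its length.

The following walks in the main part are \emph{protected}:
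\begin{itemize}
\item every walk of one, two, or three arrows that contains a tip;
\item for each equation on \(W_j(P_a,P_b)\), the walk consisting of in-arm \(a\), then \(j\) loops, then out-arm \(b\). The out-arm is omitted if \(b=*\).
\end{itemize}
For each unprotected main walk of \(j\) arrows, \(2\leq j\leq9\), add a \emph{private path} with the same ends and length and with \(j-1\) new inner nodes. Its two ends may coincide.

Give the nodes distinct heights among \(20,20^2,20^3,\ldots\), and let \(k\) be the largest height used. The \emph{formal rise} of a multiset of arrows is the sum of their heads minus the sum of their tails, in the free abelian group on the nodes. Two multisets of at most nine arrows have the same total rise only if they have the same formal rise, since corresponding coefficients differ by at most \(18\). In particular, distinct arrows have distinct rises.

\subsection{The prescribed totals}

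\begin{proof}[Proof of Proposition~\ref{prop:heights}, part 1]
Suppose that a solution on \(D_x\) is given. Place \(D_x\) at the height of \(o\), and place one vertex at each other main node. Join these vertices along the arms. On the two arms of mark \(a\), the arrow incident with \(o\) is represented by edges to, or from, all vertices of \(P_a\).

For a main walk \(\omega\), let \(n(\omega)\) count the walks in this digraph that project onto \(\omega\). If \(\omega\) is protected or is a single arrow, then \(n(\omega)\) equals \(1\), a right-hand side of the system, or the number of edges of \(D_x\). It is then explicit and is defined for every \(x\). The other numbers \(n(\omega)\) may depend on the solution. Let \(B\) be an explicit upper bound on \(n(\omega)\) for all main walks of at most nine arrows.

Let \(e_1\cdots e_j\) be the private path of \(\omega\). Put \(\nu=B-n(\omega)\) if this path has the sign of \(\omega\), and \(\nu=n(\omega)\) otherwise. On new vertices, add pairwise disjoint paths with the appropriate heights:
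\[
\begin{array}{ll}
 \nu\text{ copies of each of}&e_1\cdots e_j\ \text{ and }\ e_2\cdots e_{j-1},\\
 B-\nu\text{ copies of each of}&e_1\cdots e_{j-1}\ \text{ and }\ e_2\cdots e_j.
\end{array}
\]
Empty paths are omitted. The array \(N_j(\alpha,\beta)\), \(j\leq9\), is now the sum of the following contributions, each made at the length and ends of \(\omega\):
\begin{itemize}
\item \(\sgn(\omega)n(\omega)\), for a protected walk or a single main arrow \(\omega\);
\item \(\sgn(\omega)B\) or \(0\), for a main walk \(\omega\) together with its private path, according as their signs agree or differ;
\item \(\sgn(\omega)B\) or \(2\sgn(\omega)B\), for a nonempty proper subpath \(\omega\) of a private path, according as it does or does not contain an end arrow.
\end{itemize}
None of these depends on the solution. For every \(x\), define \(N_j^*(\alpha,\beta)\) to be their sum.
\end{proof}

\subsection{Recovering the marks}

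\begin{proof}[Proof of Proposition~\ref{prop:heights}, part 2]
Let \(\Gamma\) have the prescribed totals. Edges of equal rise have equal sign. The case \(j=1\) therefore shows that each edge has the rise of a unique arrow, which we call its \emph{color}. It also fixes the number of edges of each color.

\emph{1) Private colors do not mix with others.}
Let \(e\) lie on a private path, and let \(f\) be an arrow outside that path. Some end of \(e\) is an inner node. This node has one incoming and one outgoing arrow, and it does not meet \(f\). Any pair of arrows with the formal rise of \(\{e,f\}\) must therefore contain \(e\), and so equals \(\{e,f\}\). No contribution to \(N_2^*\) comes from this pair, and all walks with these two colors have the same sign. Thus \(\Gamma\) has no such walk. It follows that the colors of any walk in \(\Gamma\) are either all main or all on one private path.

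\emph{2) Counts involving a tip.}
Let \(\mathcal M\) be a multiset of main arrows. Assume that it is the multiset of a protected walk, or that it has at most three elements and includes an arrow at a tip. We claim that the number of walks in \(\Gamma\) with color multiset \(\mathcal M\) is \(n(\omega)\) if \(\mathcal M\) comes from a protected walk \(\omega\), and is zero otherwise.

The formal rise of \(\mathcal M\) involves a tip and no inner node of a private path. A privately colored walk with the same length and rise would have to use all arrows of its private path equally often. That path would have a tip as one end, and hence at least four arrows. So \(\mathcal M\) would come from a protected walk. Its formal rise has coefficients \(0,\pm1\), so each arrow would be used once. The private path would then have the ends and length of a protected walk, which is impossible.

Only walks with main colors remain. The main part is a tree with one loop, so length and formal rise determine the color multiset, and with it the sign. Likewise, the only possible contribution to \(N^*\) at this length and rise comes from a main walk with multiset \(\mathcal M\), and such a walk is protected. This proves the claim.

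\emph{3) Orientation of the arms.}
Consider an arm of mark \(a\), with arrows \(e_1,e_2,e_3\) listed from the tip. Exactly one edge of \(\Gamma\) has color \(e_1\). By the claim, it lies on exactly one two-edge walk, whose other color is \(e_2\). Hence it is the first edge of every walk containing it, or the last edge of every such walk. Call the arm \emph{initial} or \emph{terminal} accordingly.

The same edge lies on exactly \(|P_a|\) three-edge walks, where \(|P_a|\) denotes the prescribed size. Read from that edge, all have colors \(e_1,e_2,e_3\), and they share two edges. Their far ends thus form a set of \(|P_a|\) vertices, the \emph{port} of the arm.

Let \(D\) consist of all vertices of \(\Gamma\) and its edges of rise zero. A walk whose colors are those of two arms and \(j\) loops must begin with one arm, end with the other, and run through \(D\) in between. Such walks exist only if one arm is initial and the other terminal. In that case they correspond to the \(j\)-edge walks of \(D\) from the initial port to the terminal port.

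The values in \eqref{eq:size-equations} are positive. Every in-arm is therefore opposite in kind to out-arm \(0\), and every out-arm is opposite in kind to in-arm \(0\). So all in-arms are of one kind and all out-arms of the other. If the in-arms are terminal, reverse all edges of \(D\). The equation on \(W_0(P_a,P_a)\) shows that the two ports of mark \(a\) coincide; take this set as \(P_a\). By the claim, \(D\) satisfies every equation of the system, including those with \(b=*\). Proposition~\ref{prop:marks} gives \(x\in A\).
\end{proof}

\section{Recovering Heights From Walk Counts}

We now remove the heights. The graded digraph is stored as a sparse modification of a complete \(k\)-partite digraph whose edges all point upward. Three walk counts force this background, and the remaining counts record the modification.

Let \(k\) be as in Proposition~\ref{prop:heights}, and put \(J=6k+11\). Assume that \(Q=|\Y|\geq x^C\), where \(C\) is a sufficiently large absolute constant. Only finitely many \(O^*\) estimates occur below, and their exponents do not depend on \(C\). We may therefore choose \(C\) last, so that each quantity shown to be \(O^*(1/Q)\) has absolute value below any required absolute constant. Put \(R=\lfloor Q/k\rfloor\).

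\subsection{The exact expansion}

Let \(G\) be a digraph on \(\Y\), and let \(h:\Y\to\{1,\ldots,k\}\). Write \(R+d_l\) for the number of vertices of height \(l\). The \emph{defect digraph} \(\Gamma\) is the symmetric difference of \(G\) and \(\{uv:h(u)<h(v)\}\), graded by \(h\). From its array \(N\) and the vector \(d\), define polynomials \(\Phi_v\) by
\begin{equation}
 \sum_{v\geq0}\Phi_v(w)z^v
 =\sum\ \prod_{i=1}^gN_{j_i}(\alpha_i,\beta_i)z^{j_i+1}
 \prod_{i=0}^g\ \prod_{\beta_i<l<\alpha_{i+1}}(w+d_lz).
 \label{eq:Phi}
\end{equation}
The sum on the right is over \(g\geq0\), integers \(j_1,\ldots,j_g\geq1\), and heights \(\alpha_i,\beta_i\in[1,k]\) with \(\beta_i<\alpha_{i+1}\). We set \(\beta_0=0\) and \(\alpha_{g+1}=k+1\).

\begin{lemma}[Walk expansion]
\label{lem:expansion}
For every \(n\geq1\),
\begin{equation}
 p_n(G)=\sum_{v=0}^nR^{n-v}\,[y^{n-v}]\,\Phi_v(1+y),
 \label{eq:expansion}
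\end{equation}
where \([y^i]\) extracts the coefficient of \(y^i\).
\end{lemma}

\begin{proof}
The adjacency matrix of \(G\) is the indicator matrix of \(h(u)<h(v)\) plus the signed adjacency matrix of \(\Gamma\). Expand each step of a walk accordingly. The maximal runs of defect steps are walks in \(\Gamma\), say with \(j_i\) edges from height \(\alpha_i\) to height \(\beta_i\). Every other step goes strictly upward. In each gap before, between, or after the runs, we may thus choose at most one vertex from each intermediate height. If \(z\) marks vertices, height \(l\) contributes \(1+(R+d_l)z\). Hence \(1+\sum_{n\geq1}p_n(G)z^n\) is \eqref{eq:Phi} evaluated at \(w=1+Rz\).
\end{proof}

Since \(\sum_ld_l=Q-kR\), the first polynomials are
\begin{equation}
\begin{gathered}
 \Phi_0=w^k,\qquad \Phi_1=(Q-kR)w^{k-1},\\
 \Phi_2=\frac12\Bigl((Q-kR)^2-\sum_ld_l^2\Bigr)w^{k-2}
 +\sum_\rho N_1[\rho]w^{k-1-\rho}.
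\end{gathered}
 \label{eq:first-Phi}
\end{equation}
For \(v\leq10\), we have \(g\leq5\). In this range \(\Phi_v\) has degree at most \(6k\) and involves only \(N_1,\ldots,N_9\).

\subsection{Stability of the background}

The next argument is of the stability type used in extremal graph theory~\cite{Simonovits}. We need its error bound to be independent of \(Q\).

\begin{lemma}[Forcing the heights]
\label{lem:stability}
Suppose that
\begin{equation}
 p_n(G)=\binom kn(Q/k)^n+O^*(Q^{n-2}),\qquad n\in\{2,k,k+1\}.
 \label{eq:three-counts}
\end{equation}
Then there is a map \(h:\Y\to\{1,\ldots,k\}\) for which the defect digraph has \(O^*(1)\) edges and every \(d_l\) is \(O^*(1)\).
\end{lemma}

\begin{proof}
Put \(\gamma=1/(2k^{k+1})\). Call \(v\) \emph{heavy} if, for some \(i\), it is the \(i\)th vertex of at least \(\gamma Q^{k-1}\) walks with \(k\) vertices. Choose one such \(i\) as \(h(v)\). At most \(Q^j\) walks with \(j\) edges start, or end, at a given vertex. Hence at least \(\gamma Q^{h(v)-1}\) walks with \(h(v)-1\) edges end at \(v\). Similarly, by taking initial segments, at least \(\gamma Q^j\) walks with \(j\) edges start at \(v\), for every \(j\leq k-h(v)\).

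Let \(b\) count the edges \(uv\) between heavy vertices with \(h(v)\leq h(u)\). Each is the \(h(u)\)th edge of at least \(\gamma^2Q^{k-1}\) walks with \(k+1\) vertices. Therefore
\[
 b\leq\frac{k\,p_{k+1}(G)}{\gamma^2Q^{k-1}}=O^*(1).
\]

Suppose that \(\zeta Q\) vertices are not heavy. At most \(k\zeta\gamma Q^k=\frac\zeta2(Q/k)^k\) walks with \(k\) vertices meet them, and at most \(kbQ^{k-2}\) use one of the \(b\) edges above. Every other such walk takes one heavy vertex of each height, in increasing order. By the arithmetic--geometric mean inequality, there are at most \((1-\zeta)^k(Q/k)^k\) of these. Thus
\[
 p_k(G)\leq(1-\zeta/2)(Q/k)^k+O^*(Q^{k-2}).
\]
Comparison with \eqref{eq:three-counts} gives \(\zeta Q=O^*(1/Q)\), so every vertex is heavy.

Finally, let \(b'\) count the pairs with \(h(u)<h(v)\) that are not edges. Then
\[
 p_2(G)=\binom k2(Q/k)^2-\frac12\sum_l(R+d_l-Q/k)^2-b'+b.
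\]
By \eqref{eq:three-counts}, both \(b'\) and the sum of squares are \(O^*(1)\).
\end{proof}

\subsection{The target counts}

Let \(d^*\in\{0,1\}^k\) have ones in its first \(Q-kR\) positions. For \(v\leq10\), define \(\Phi_v^*\) by \eqref{eq:Phi}, using \(d^*\) and the array \(N^*\) of Proposition~\ref{prop:heights}. Put
\begin{equation}
 \theta_0=2,\qquad
 \theta_n=Q^{-n}\sum_{v=0}^{\min\{n,10\}}R^{n-v}\,[y^{n-v}]\,\Phi_v^*(1+y)\quad(n\geq1).
 \label{eq:theta}
\end{equation}
Then \(\theta_1=1\), each \(Q^n\theta_n\) is an integer, and \(\theta_n=0\) for \(n\geq J\).

\begin{theorem}[Encoding by walk counts]
\label{thm:walks}
If \(x\in A\), some digraph \(G\) on \(\Y\) satisfies
\begin{equation}
 \pi_n(G)=\theta_n+O^*(Q^{-11}),\qquad1\leq n\leq J+2.
 \label{eq:target}
\end{equation}
Conversely, fix any exponent in the \(O^*\) term, and let \(C\) be large enough. If some digraph on \(\Y\) satisfies \eqref{eq:target} for \(1\leq n\leq J\), then \(x\in A\).
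\end{theorem}

\begin{proof}
Let \(x\in A\). Give height \(l\) to \(R+d_l^*\) letters, and embed the graded digraph from Proposition~\ref{prop:heights} in \(\Y\), preserving heights. Let \(G\) have this defect digraph. The terms of \eqref{eq:expansion} with \(v\leq10\) sum to \(Q^n\theta_n\), and the others are \(O^*(Q^{n-11})\).

Conversely, \eqref{eq:first-Phi}, \eqref{eq:theta}, and \eqref{eq:target} give
\[
 p_n(G)=\binom knR^n+(Q-kR)\binom{k-1}{n-1}R^{n-1}+O^*(Q^{n-2}),
\]
which implies \eqref{eq:three-counts}. Take the heights from Lemma~\ref{lem:stability}. For \(v\leq J\), the coefficients of \(\Phi_v\) are then integers of size \(O^*(1)\). By Lemma~\ref{lem:expansion},
\[
 \sum_{v=0}^{\min\{n,10\}}R^{-v}\,[y^{n-v}]\,(\Phi_v-\Phi_v^*)(1+y)=O^*(R^{-11}),
 \qquad1\leq n\leq J.
\]
The first nonzero coefficient in this sum would be an integer of size \(O^*(1/R)\). So all of them vanish. By the degree bound, \(\Phi_v=\Phi_v^*\) for \(v\leq10\).

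Compare the coefficients of \(w^{k-2}\) in \(\Phi_2\) and \(\Phi_2^*\). Since \(N_1^*[1]=0\),
\[
 2N_1[1]=\sum_ld_l^2-\sum_l(d_l^*)^2=\sum_l(d_l^2-d_l)\geq0.
\]
Edges of rise one have sign \(-1\), so there are none. The other coefficients give \(N_1[\rho]=N_1^*[\rho]\) for every \(\rho\neq1\). Hence every defect edge has rise divisible by \(20\).

Consider a monomial of \(\Phi_v\), \(2\leq v\leq10\), arising in \eqref{eq:Phi} from \(g\) runs of total rise \(\rho\) and \(e\) factors \(d_lz\). Its exponent of \(w\) is \(k-g-e-\rho\), and \(1\leq g+e\leq10\). This exponent is congruent to \(k-1\) modulo \(20\) only if \(g+e=1\). As \(v\geq2\), this means \(g=1\) and \(e=0\). The part of \(\Phi_v\) in that residue class is therefore
\[
 \sum_\rho N_{v-1}[\rho]\,w^{k-1-\rho}.
\]
The same holds for \(\Phi_v^*\). Thus \(N_j[\rho]=N_j^*[\rho]\) for \(1\leq j\leq9\), and Proposition~\ref{prop:heights} gives \(x\in A\).
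\end{proof}

\section{Proof of the Main Result}

It remains to convert the target counts into multiplicities, and then to pass from \(Q\) letters to \(q\) letters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In either encoding of the lengths, a code with the prescribed distribution has size at most exponential in the input size. It can be guessed and checked, so the problem is in \(\NEXP\).

For hardness, we reduce from \(A\). Choose an absolute integer constant \(c\) such that the error in the first assertion of Theorem~\ref{thm:walks} is at most \(\varepsilon=x^cQ^{-11}\), and then choose the integer \(C\). Given \(x\geq2\), proceed as follows.
\begin{enumerate}
\item Let \(Q=q^t\) be the least power of \(q\) with \(Q\geq x^C\). Compute \(\theta_0,\ldots,\theta_{J+2}\) from \eqref{eq:theta}.
\item If \(\Delta^2\theta_n<-4\varepsilon\) for some \(2\leq n\leq J+2\), output the unrealizable distribution with \(q+1\) words of length one.
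\item Otherwise, for \(2\leq n\leq J+2\), prescribe
\[
 m_n=\max\bigl\{0,\ \lceil Q^n(\Delta^2\theta_n-4\varepsilon)\rceil\bigr\}
\]
words of length \(tn\), omitting zero multiplicities.
\end{enumerate}
There are at most \(s=J+1\) lengths. We have \(t=O(\log x)\), and all numbers have \(O(\log x)\) bits, so the procedure takes polynomial time. Identify \(\Y\) with the set of \(q\)-ary blocks of length \(t\). The distribution in step 3 is realizable exactly when some fix-free code over \(\Y\) has \(m_n\) words of each length \(n\in[2,J+2]\) and no others.

Suppose \(x\in A\), and take \(G\) from Theorem~\ref{thm:walks}. Then \(|\Delta^2\pi_n(G)-\Delta^2\theta_n|\leq4\varepsilon\). By Proposition~\ref{prop:graph-to-code}, the numbers \(Q^n\Delta^2\pi_n(G)\) are the multiplicities of a fix-free code. They are nonnegative integers, so step 2 does not apply and they are at least \(m_n\). A subset of this code realizes the output.

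Conversely, suppose that the output is realizable. It then comes from step 3. Since \(Q^n\Delta^2\theta_n\) is an integer and \(\Delta^2\theta_n\geq-4\varepsilon\), the numbers \(\kappa_n=m_nQ^{-n}\) satisfy
\[
 |\kappa_n-\Delta^2\theta_n|\leq4\varepsilon,\qquad2\leq n\leq J+2.
\]
In particular, \(\kappa_2=\frac12(1-1/k)+O^*(Q^{-2})<\frac12\). In the notation of Theorem~\ref{thm:code-to-graph}, summing twice gives \(\tau_n=\theta_n+O(\varepsilon)\) for \(n\leq J+2\). As \(\theta_J=\theta_{J+2}=0\), inequality \eqref{eq:code-to-graph} yields \(\pi_n(G)=\theta_n+O(\varepsilon)\) for \(n\leq J\). Theorem~\ref{thm:walks} gives \(x\in A\).

Finally, \(\NP\neq\NEXP\) by the nondeterministic time hierarchy theorem~\cite{SFM}, so the problem is not in \(\NP\). If it were in \(\coNP\), then \(\NP\subseteq\NEXP\subseteq\coNP\). This would force \(\NP=\coNP=\NEXP\), the same contradiction.
\end{proof}

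\begin{remark}[The hard distributions]
The Kraft sum in step 3 is \(1+\tau_{J+2}-\tau_{J+1}=1+O(\varepsilon)\). The constant \(s\) is very large, and we have made no attempt to reduce it.
\end{remark}

\section{Distributions With Thin Layers}

We prove Theorem~\ref{thm:thin} by adding words one at a time, in nondecreasing order of length. As in Yekhanin's argument~\cite{Yekhanin}, words are classified by their two ends. We use ends of several letters, and keep the proportion of usable ends nearly independent of the rest of the word. The imbalance is measured by Huber's loss function~\cite{Huber}.

Let \(\X\) be the \(q\)-ary alphabet, and put
\[
 t=\lceil\log_2(1/\delta)\rceil,\qquad\eta=t\delta,\qquad\sigma=7t\sqrt\delta .
\]
For the current code \(\F\), write \(u=1-K(\F)\). The hypothesis of Theorem~\ref{thm:thin} ensures \(u\geq4\sigma\) throughout. In particular, \(\sigma\leq1/4\) and \(\eta\leq1/28\).

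For a right-infinite word \(v\), let \(a(v)\) be the fraction of \(x\in\X^t\) such that \(xv\) has no prefix in \(\F\). For a left-infinite word \(v\), let \(b(v)\) be the fraction of \(z\in\X^t\) such that \(vz\) has no suffix in \(\F\). Under the uniform measure, \(\E a=\E b=u\). If all codewords have length at most \(n\), where \(n\geq2t\), these functions depend on only \(n-t\) letters, and we evaluate them on words of that length.

Define \(\psi\) by \(\psi(0)=0\) and \(\psi'(r)=\max\{-\sigma,\min\{r,\sigma\}\}\), and put
\[
 \Psi(\F)=\min_{c\in\mathbb R}\bigl(\E\psi(a-c)+\E\psi(b-c)\bigr).
\]

\begin{lemma}[One-word extension]
\label{lem:thin-step}
Let \(n\geq2t\). Suppose that \(\F\) is fix-free, its lengths are at most \(n\), and each length contributes at most \(\delta\). If \(u\geq4\sigma\) and \(\Psi(\F)\leq\sigma^2/8\), some new word of length \(n\) can be added so that the code remains fix-free and \(\Psi\) increases by at most \(q^{-n}(11\eta/u+\delta)\).
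\end{lemma}

\begin{proof}
Let \(c\) attain the minimum. Then
\begin{equation}
 \E\psi'(a-c)+\E\psi'(b-c)=0.
 \label{eq:center}
\end{equation}
Jensen's inequality gives \(2\psi(u-c)\leq\sigma^2/8\). Hence \(|u-c|\leq\sigma\) and \(c-\sigma\geq u/2\).

Write a word of length \(n\) as \(xyz\), with \(|x|=|z|=t\). Let \(a^\circ(y)\) be the fraction of \(x\) such that \(xy\) has no prefix in \(\F\), and let \(b^\circ(y)\) be the fraction of \(z\) such that \(yz\) has no suffix in \(\F\). Then \(a(yz)\leq a^\circ(y)\) and \(b(xy)\leq b^\circ(y)\). Each difference has mean at most \(\eta\), since it is caused only by lengths in \((n-t,n]\).

Call \(y\) \emph{good} if \(a^\circ(y),b^\circ(y)\geq c-\sigma\). Since \(\psi(r)\geq\sigma^2/2\) for \(r\leq-\sigma\), at least three quarters of all \(y\) are good. By \eqref{eq:center} and the monotonicity of \(\psi'\), the function
\[
 g(y)=\psi'(a^\circ(y)-c)+\psi'(b^\circ(y)-c)
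\]
has nonnegative mean. If \(y\) is not good, one summand equals \(-\sigma\), so \(g(y)\leq0\). Thus \(g\) has nonnegative mean over the good words.

Choose a good \(y\) uniformly. Then choose \(x\) and \(z\) independently and uniformly among the ends counted by \(a^\circ(y)\) and \(b^\circ(y)\). The pair \((y,z)\) has density at most \(\frac43\cdot\frac2u\) relative to the uniform measure. Under this sampling, \(a^\circ(y)-a(yz)\) therefore has mean at most \(8\eta/(3u)\). Given \((y,z)\), the word \(xyz\) has a prefix in \(\F\) with probability \((a^\circ(y)-a(yz))/a^\circ(y)\), and \(a^\circ(y)\geq u/2\). The same estimates hold for suffixes. Hence the probability that \(xyz\) cannot be added is at most
\[
 \frac{32\eta}{3u^2}\leq\frac1{73}.
\]

Put \(f(xyz)=\psi'(a(yz)-c)+\psi'(b(xy)-c)\). Since \(\psi'\) is \(1\)-Lipschitz, the sampled mean of \(f\) is at least \(-16\eta/(3u)\). Also \(f\leq2\sigma\leq u/2\), so the words that cannot be added contribute at most \(16\eta/(3u)\) to this mean. Some word that can be added thus satisfies
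\[
 f(xyz)\geq-\frac{73}{72}\cdot\frac{32\eta}{3u}\geq-\frac{11\eta}u .
\]
Adding it lowers each of \(a\) and \(b\) by \(q^{-t}\) on a set of measure \(q^{t-n}\). Keep the same \(c\), and use \(\psi(r-d)\leq\psi(r)-d\psi'(r)+d^2/2\). The increase in \(\Psi\) is at most \(q^{-n}(q^{-t}-f(xyz))\), and \(q^{-t}\leq\delta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
The lengths below \(2t\) contribute at most \(2\eta<1/2\). Their words can be chosen greedily, since the prefix and suffix conditions each exclude fewer than half of the candidates. Taking \(c=1\) and using \(\psi(r)\leq\sigma|r|\) gives \(\Psi\leq4\sigma\eta\leq\eta\) at that point.

Add the remaining words by Lemma~\ref{lem:thin-step}. Each step lowers \(u\) by \(q^{-n}\), so the sum of \(q^{-n}/u\) over the steps is at most
\[
 \ln\frac1{4\sigma}\leq\frac12\ln\frac1\delta\leq0.35\,t.
\]
By induction, at every stage,
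\[
 \Psi\leq\eta+\delta+3.85\,\eta t\leq6\delta t^2\leq\sigma^2/8.
\]
Thus the lemma applies until the code is finished.

For the second assertion, prescribe lengths up to some \(r\), each contributing at most \(\delta\), with total \(K_0\in(1-\sqrt\delta,\,1-\sqrt\delta+\delta]\). This is possible by using equal contributions \(q^{-\ell}\leq\delta\) at lengths \(\ell,\ell+1,\ldots\). For \(n\geq2r\), the prefix and suffix conditions involve disjoint positions. Exactly \((1-K_0)^2q^n\) words of length \(n\) can therefore be added, whichever shorter words were chosen; see also~\cite{ABK,GaoShan}. Prescribe one more than this number. Since \((1-K_0)^2<\delta\), the new length contributes at most \(\delta\) when \(n\) is large.
\end{proof}

\section{Conclusion}

Kraft's theorem has no exact, efficiently checkable analogue for fix-free codes, over any alphabet and already for a bounded number of lengths. An approximate analogue does hold when every length carries little weight: the worst-case loss in the Kraft sum is \(\delta^{1/2+o(1)}\).

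The \(3/4\) conjecture is not settled here. If it is true, the problem of Theorem~\ref{thm:main} is trivial for \(K\leq3/4\), whereas our hard distributions have \(K\) close to one. It would be interesting to locate the Kraft sum at which hardness begins, and to find the least number of lengths that it requires.

\appendix[The Tableau Problem]

We prove Lemma~\ref{lem:tableau}. Take an \(\NEXP\)-complete language of nonempty binary words, padded so that it is accepted in nondeterministic time \(2^{O(\ell)}\) on inputs of length \(\ell\). Let \(A\) consist of the integers whose binary expansion is \(1\) followed by a word of this language. Then \(A\) is \(\NEXP\)-hard, and a nondeterministic one-tape machine accepts \(\{1^x:x\in A\}\) in time polynomial in \(x\).

We may assume that the head starts in the cell before the input and never moves left of that cell, and that the first step is deterministic and stationary. Choose an integer polynomial \(L>x+2\) such that every computation halts in fewer than \(L-2\) steps. Replace acceptance by an endless stationary loop. Then \(x\in A\) exactly when some computation lasts \(L\) steps, and every computation stays within \(L-1\) cells.

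Let \(\Sigma\) consist of a wall symbol \(\sigma_1\) and the following cell symbols. A cell symbol records a tape letter. It also records either that the head is absent, or a state and a transition available for that state and letter. For each of its two sides, it records either no crossing, or the direction and new state of a head crossing that side. A crossing leaves the cell exactly when the recorded transition says so. At most one crossing enters, and only when the head is absent. A wall has no crossings.

Put \((\sigma,\sigma')\in\mathcal H\) if the right side of \(\sigma\) agrees with the left side of \(\sigma'\). Put \((\sigma,\sigma')\in\mathcal V\) if both are walls, or if both are cells and \(\sigma'\) has the letter and the head state, or absence of the head, that result from \(\sigma\). Write each step as a wall followed by \(L-1\) cells, and concatenate these rows. The first row has the form \eqref{eq:first-row}. A computation lasting \(L\) steps gives a sequence satisfying both relations. Conversely, induction on the rows shows that each row of such a sequence contains exactly one head and describes a legal next step. This proves the lemma.

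\end{document}
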